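# One test, used twice: a short proof of the rate–delay theorem for joint communication and quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo and Lim proved that one code can carry data at any rate below the mutual information while allowing a change in a sensing channel to be detected at any speed below the conditional divergence. We give a short proof from first principles. A single fixed-length likelihood-ratio test, analysed with Chebyshev's inequality, supplies both the decoder and the detector. No coding theorem, method of types or result of sequential analysis is used. The proof also covers infinite divergences and continuous alphabets, and it gives a stronger form of the theorem, for which we prove a converse over all codes.

## 1. The theorem and earlier work

### Setting

Logarithms are natural. Alphabets are finite except in Section 3. For a channel $V$ and an input word $x=(x_1,\dots,x_w)$, let $V_x=\prod_i V(\cdot\mid x_i)$ be the output law. For a distribution $p$ on the input alphabet $\mathcal X$, put
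$$D(V\|U\mid p)=\sum_a p(a)\,D(V_a\|U_a)\in[0,\infty].$$

A codeword $x\in\mathcal X^n$ is sent over two channels.

The **data channel** is $W$. Let $q=\sum_a p(a)W_a$, regarded as a channel that ignores its input. The mutual information is then
$$I(p,W)=D(W\|q\mid p).$$
A *reliable code of rate $R$* is a sequence of codebooks $\mathcal C_n$, with $\lceil e^{nR}\rceil$ messages, whose maximal error probability over $W$ tends to $0$.

The **sensing channel** is $P$ before an unknown time $\nu$, and $Q$ from time $\nu$ on. Its outputs $Y_1,\dots,Y_n$ are independent given $x$. We write $\Pr_\nu$ and $\mathbb E_\nu$ for their law and expectation given $x$, with $\nu=\infty$ meaning no change. The detector knows $x$ and chooses a stopping time $N$, with $N=n+1$ if it never stops. Its false alarm rate and worst-case delay are defined in [1] as
$$\mathsf{FAR}=\limsup_{n}\max_{x\in\mathcal C_n}\frac1{\mathbb E_\infty N},$$
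$$\mathsf{WADD}=\sup_{\nu}\limsup_{n}\max_{x\in\mathcal C_n}\operatorname{ess\,sup}\ \mathbb E_\nu\big[(N-\nu+1)^+\mid Y^{\nu-1}\big].$$

A pair $(R,\Delta)$ is *achievable* if for each small $\alpha>0$ some reliable code of rate $R$ has a detector with $\mathsf{FAR}\le\alpha$ and $\mathsf{WADD}\le\mathsf D(\alpha)$, where $\log(1/\alpha)/\mathsf D(\alpha)\to\Delta$ as $\alpha\to0$. Let $\mathscr R$ be the closure of the set of achievable pairs.

**Theorem 1 (Seo and Lim [1, Theorem 1]).** *If $0\le R<I(p,W)$ and $0\le\Delta<D(Q\|P\mid p)$ for some $p$, then $(R,\Delta)\in\mathscr R$.*

### Earlier proofs

The proof in [1] has two separate halves.

- For communication, it approximates $p$ by a type and imports the rate bound for constant subblock-composition codes of Tandon, Motani and Varshney [3, Theorem 7]. That bound rests on the channel coding theorem and an estimate of the size of a type class.
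- For detection, it permutes the subblocks to make them identically distributed and runs a subblock CuSum test. It then extends Lorden's reduction to sequential probability ratio tests [4], proves a modified Wald identity for the subblock containing the change, and applies Wald's error bound and an overshoot estimate. The log-likelihood ratio is assumed bounded.

The only other proof I know is through the feedback generalization [2], which uses the same kind of codes and tests and adds state estimation. One could shorten the detection half by quoting Lai's theory for non-i.i.d. observations [6], but this moves the work into the citation.

### What is new

We replace both halves by one elementary lemma. Since $I(p,W)$ and $D(Q\|P\mid p)$ are both conditional divergences, each is the exponent of a fixed-length test. We find a large set of words on every segment of which both tests work. The decoder applies the first test to the whole word, and the detector applies the second to a moving window.

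This proves a stronger statement. A *monitor* for a word $x\in\mathcal X^n$ decides at each time $t\le n$, from $x$ and $Y^t$, whether to raise an alarm. It keeps running after an alarm. Let $N_\nu$ be the first alarm time at or after $\nu$, or $n+1$ if there is none. The monitor has *level $\beta$* and *delay $d$* if, for all $t,\nu\le n$,
$$\Pr\nolimits_\infty(\text{alarm at }t)\le\beta,\qquad \mathbb E_\nu[N_\nu-\nu+1\mid Y^{\nu-1}]\le d\quad\text{a.s.}$$

**Theorem 2.** *Let $0\le R<I(p,W)$ and $0<\Delta<D(Q\|P\mid p)$. There are a reliable code of rate $R$ and a constant $K_0$ such that, for every $n$ and every $\beta\in(0,1)$, every codeword of $\mathcal C_n$ has a monitor of level $\beta$ and delay $\Delta^{-1}\log(1/\beta)+K_0$.*

Thus one deterministic code serves all false alarm levels, and the bounds hold for every codeword and every position of the change.

**Section 2 is the entire proof of both theorems.** Sections 3 and 4 are complements.

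The individual devices are classical. The test is that of Stein's lemma [9]. The greedy choice of codewords is Feinstein's [7], restricted to an input set as in the $\kappa\beta$ bound [8]. Moving-window detectors, local false alarm constraints and delay bounds by repeated trials appear in Lai's work [5, 6]. The idea of constraining each block of a codeword comes from [1, 3]. The contribution is their combination into one short argument.

## 2. The proof

For $G\subseteq\mathcal X^L$, a *$G$-word* is a contiguous segment of a concatenation of blocks from $G$. Every segment of a $G$-word is again a $G$-word.

**Lemma.** *Let $V,U$ be channels with the same alphabets, and let $0\le r<D(V\|U\mid p)$. There are sets $G_L\subseteq\mathcal X^L$ with $p^L(G_L)\to1$, and constants $K_L$, such that every $G_L$-word $x$, of any length $w$, has a set of outputs $B(x)$ with*
$$U_x(B(x))\le e^{-rw},\qquad V_x(B(x)^c)\le K_L/w.$$

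*Proof.* Let
$$z(a,y)=\min\Big\{T,\ \log\frac{V(y\mid a)}{U(y\mid a)}\Big\},$$
with $z=-\infty$ if $V(y\mid a)=0$. Let $c(a)$ be the mean of $z(a,\cdot)$ under $V_a$. As $T\to\infty$, the average $\sum_a p(a)c(a)$ tends to $D(V\|U\mid p)$. Fix $T>0$ so that this average equals $r+3\delta$ with $\delta>0$. Let $\gamma$ be the largest finite value of $|z|$. Define
$$G_L=\Big\{u:\sum_{i=1}^L c(u_i)\ge(r+2\delta)L\Big\},\qquad B(x)=\Big\{y:\sum_{i=1}^w z(x_i,y_i)\ge rw\Big\}.$$
The weak law of large numbers gives $p^L(G_L)\to1$. On $B(x)$ we have $U_x(y)\le e^{-rw}V_x(y)$, and summing over $y$ gives the first bound.

A $G_L$-word consists of whole blocks and fewer than $2L$ other letters. Since $|c|\le\gamma$ and $r+2\delta\le\gamma$, the sum defining $B(x)$ has mean at least $(r+2\delta)w-4\gamma L$ under $V_x$. Its variance is at most $\gamma^2w$. If $w\ge4\gamma L/\delta$, the mean exceeds $rw$ by at least $\delta w$, so Chebyshev's inequality gives $V_x(B(x)^c)\le\gamma^2/(\delta^2w)$. Take $K_L=\max\{\gamma^2/\delta^2,\ 4\gamma L/\delta\}$, which makes the second bound trivial for smaller $w$. ∎

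### Proof of Theorem 2

**Step 1: the two tests.** Choose $r$ with $R<r<I(p,W)$. Apply the lemma to $(W,q,r)$ and to $(Q,P,\Delta)$, and call the resulting output sets $B(x)$ and $B'(x)$. Fix $L>(\log2)/(r-R)$ so large that the intersection $G$ of the two sets of blocks has $p^L(G)\ge\frac12$. Let $K$ be the larger of the two constants.

Both tests are available on every $G$-word. The set $A$ of $G$-words of length $n$ contains the length-$n$ prefix of every concatenation of $\lceil n/L\rceil$ blocks from $G$, so
$$p^n(A)\ge2^{-\lceil n/L\rceil}.$$

**Step 2: the code.** Choose $\lceil e^{nR}\rceil$ codewords from $A$, one at a time. At each stage let $S$ be the union of the sets $B(x')$ over the fewer than $e^{nR}$ codewords $x'$ already chosen. Then
$$\sum_x p^n(x)\,W_x(S)=q^n(S)\le e^{nR}e^{-nr}.$$
Hence some $x\in A$ has
$$W_x(S)\le\eta_n:=2^{\lceil n/L\rceil}e^{-n(r-R)}.$$
Take this $x$ as the next codeword, with decoding region $B(x)\setminus S$. The regions are disjoint. Every message has error probability at most $K/n+\eta_n$, which tends to $0$ by the choice of $L$.

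**Step 3: the monitor.** Let $w=\lceil\Delta^{-1}\log(1/\beta)+2K\rceil$. Raise an alarm at time $t\ge w$ if
$$(Y_{t-w+1},\dots,Y_t)\in B'(x_{t-w+1},\dots,x_t).$$
Without a change, this has probability at most $e^{-\Delta w}\le\beta$.

Suppose the change is at $\nu$. If $N_\nu-\nu+1>jw$, then the $j$ consecutive disjoint windows of length $w$ starting at $\nu$ all lie inside the codeword, and none of them triggers an alarm. These windows are independent of each other and of $Y^{\nu-1}$. Each fails to trigger with probability at most $K/w\le\frac12$. Therefore
$$\mathbb E_\nu[N_\nu-\nu+1\mid Y^{\nu-1}]\le w\sum_{j\ge0}(K/w)^j\le w+2K.$$
This proves Theorem 2 with $K_0=4K+1$. ∎

### Proof of Theorem 1

Since $\mathscr R$ is closed, we may assume $\Delta>0$. Take $\beta=\alpha/4$ in Theorem 2 and stop at the first alarm, $N=N_1$.

Let $m=\lfloor2/\alpha\rfloor$. For $n\ge m$, the union bound gives $\Pr_\infty(N\le m)\le\frac12$. Thus $\mathbb E_\infty N\ge(m+1)/2\ge1/\alpha$, and $\mathsf{FAR}\le\alpha$. Since $N\le N_\nu$,
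$$\mathsf{WADD}\le\mathsf D(\alpha):=\Delta^{-1}\log(4/\alpha)+K_0,$$
and $\log(1/\alpha)/\mathsf D(\alpha)\to\Delta$. ∎

## 3. Extensions by the same proof

**Several post-change channels.** Suppose the channel changes to an unknown one of $Q^1,\dots,Q^k$, and let $0<\Delta_s<D(Q^s\|P\mid p)$ for each $s$. In Step 1, intersect $k+1$ sets of blocks instead of two. In Step 3, run $k$ monitors at level $\beta/k$ and raise an alarm when any of them does. The level is $\beta$, and the delay under $Q^s$ is $\Delta_s^{-1}\log(k/\beta)+K_0$. This gives Corollary 1 of [1].

**General alphabets.** Let the alphabets be standard Borel spaces. Define $z$ from jointly measurable densities of $V_a$ and $U_a$ with respect to $V_a+U_a$, and replace sums over letters and outputs by integrals. For $t\ge0$,
$$V_a(z<-t)\le e^{-t}\,U_a(z<-t)\le e^{-t}.$$
So $z$ has second moment at most $T^2+2$ under every $V_a$, and $\int c\,dp\to D(V\|U\mid p)$ by monotone convergence. The lemma used $\gamma$ only through $|c|\le\gamma$ and $\operatorname{Var}z\le\gamma^2$. It therefore holds with $\gamma=\sqrt{T^2+2}$, and the rest of the proof is unchanged. No moment assumption is needed.

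**Input costs.** Suppose every codeword must satisfy $\sum_i g(x_i)\le n\Gamma$, where $g\ge0$ and $\int g\,dp<\Gamma$. Choose $\Gamma'$ strictly between $\int g\,dp$ and $\Gamma$. In Step 1, also require $\sum_i g(u_i)\le L\Gamma'$ of each block, an event whose probability tends to $1$. Every codeword then has cost at most $(n+2L)\Gamma'$, which is at most $n\Gamma$ for large $n$. Power-constrained Gaussian channels are thus covered without quantization.

## 4. Why Theorem 2 is the right form

### The original definitions admit shortcuts

Read literally, the definitions of $\mathsf{FAR}$ and $\mathsf{WADD}$ allow Theorem 1 to be satisfied by a short pilot, with no sensing during data transmission. Neither [1] nor Section 2 relies on this. There are two separate causes.

**The change time is fixed before $n\to\infty$.** If $P\ne Q$, choose $a$, $y_0$ and $\theta$ with
$$\rho:=Q(y_0\mid a)<\theta<\pi:=P(y_0\mid a).$$
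Begin every codeword with $m=\lceil\log n/\log(1/\theta)\rceil$ copies of $a$, and continue with any reliable code. The rate is unaffected. Stop at the first $t\le m$ with $Y_t\ne y_0$, and otherwise never stop. Then $\mathbb E_\infty N\ge n\pi^m\to\infty$. For fixed $\nu$ and large $n$, the conditional delay is at most
$$\frac1{1-\rho}+(n+1)\rho^{m-\nu+1}\longrightarrow\frac1{1-\rho}.$$
So $\mathsf{FAR}=0$ and $\mathsf{WADD}<\infty$. With this order of limits, every $\Delta$ is achievable at every rate below capacity.

**A detector that has stopped incurs no further delay.** Even if the supremum over $\nu$ is taken first, there is no tradeoff. Send $m=\lfloor\sqrt n\rfloor$ copies of a letter $a$ maximizing $D(Q_a\|P_a)$, followed by a reliable code. Run the detector of Section 2 on this prefix, with $p$ the point mass at $a$, and stop at time $m+1$ at the latest. The detection bounds of Section 2 apply with $m$ in place of $n$, and any later change has $(N-\nu+1)^+\le1$. This achieves any $\Delta<\max_aD(Q_a\|P_a)$ at any rate below capacity.

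### A converse for all codes

A monitor must work throughout the codeword, so it excludes both shortcuts. For monitors, the region in Theorem 2 is optimal with no restriction on the code. The converse in [1] is stated only for sliding-window typical codes.

**Proposition 3.** *Let the alphabets be finite, with $D(Q_a\|P_a)<\infty$ for all $a$. Let $\Delta>0$ and $d(\beta)\sim\Delta^{-1}\log(1/\beta)$ as $\beta\to0$. Suppose that for each small $\beta$ there is a reliable code of rate $R$ in which every codeword has a monitor of level $\beta$ and delay $d(\beta)$. Then $R\le I(p,W)$ and $\Delta\le D(Q\|P\mid p)$ for some $p$.*

*Proof.* We apply the usual change of measure, as in [6], to every window. Fix $\varepsilon\in(0,\frac13)$ and let $w=\lceil d(\beta)/(1-2\varepsilon)\rceil$. Take a codeword $x$ and an interval $J=[\nu,\nu+w-1]\subseteq[1,n]$. Let $F$ be the event of an alarm in $J$. The union bound and Markov's inequality give
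$$\Pr\nolimits_\infty(F)\le w\beta,\qquad \Pr\nolimits_\nu(F)\ge1-d(\beta)/w\ge2\varepsilon.$$

The log-likelihood ratio of $\Pr_\nu$ to $\Pr_\infty$ up to the end of $J$ is
$$Z=\sum_{i\in J}\log\frac{Q(Y_i\mid x_i)}{P(Y_i\mid x_i)}.$$
Under $\Pr_\nu$ it has mean $\mu_J=\sum_{i\in J}D(Q_{x_i}\|P_{x_i})$. Its variance is at most $\sigma^2w$, where $\sigma>0$ depends only on $P$ and $Q$. Put $h=\mu_J+\sigma\sqrt{w/\varepsilon}$. Chebyshev's inequality gives $\Pr_\nu(Z>h)\le\varepsilon$, so
$$\varepsilon\le\Pr\nolimits_\nu(F,\ Z\le h)\le e^h\Pr\nolimits_\infty(F)\le e^hw\beta.$$
Hence
$$\frac{\mu_J}{w}\ge\frac1w\log\frac{\varepsilon}{w\beta}-\frac{\sigma}{\sqrt{\varepsilon w}}.$$
The right side does not depend on $n$, $x$ or $J$, and it tends to $(1-2\varepsilon)\Delta$ as $\beta\to0$. Fix $\beta$ so that it is at least $(1-3\varepsilon)\Delta$.

Let $p_n$ be the law of the letter in a uniformly random position of a uniformly random codeword. Summing over $\lfloor n/w\rfloor$ disjoint windows gives
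$$D(Q\|P\mid p_n)\ge(1-3\varepsilon)\Delta\,(1-w/n).$$
Fano's inequality, memorylessness and the concavity of $I(\cdot,W)$ give $I(p_n,W)\ge R-o(1)$. Both functionals are continuous on the compact simplex. Taking limit points as $n\to\infty$, and then as $\varepsilon\to0$, gives the required $p$. ∎
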